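\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Knotted toroidal attractors, planes and Seifert surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57K99, 37B35; Secondary 57K10}
\keywords{Attractor, toroidal set, Seifert surface, Euler characteristic}

\begin{abstract}
Barge and S\'anchez-Gabites determined which knotted toroidal sets in $\R^3$ are attractors, and found that the answer is the same for flows and for homeomorphisms. We give a short, self-contained proof of their full characterization. The Kneser--Haken finiteness theorem, the geometric index and Brown's product theorem are all replaced by one Euler characteristic count, which is applied to a plane and to a Seifert surface.
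\end{abstract}

\maketitle

\section{Introduction}

The dynamical systems in this paper are homeomorphisms of $\R^3$ and continuous flows on $\R^3$, and an attractor is an asymptotically stable compact invariant set. The realization problem asks for a topological description of the compacta that occur as attractors. An attractor for a flow is also one for its time-one map, but the dyadic solenoid shows that the converse fails.

Barge and S\'anchez-Gabites studied this problem for toroidal sets, the noncellular compacta that have arbitrarily small solid torus neighbourhoods (\cite{BS1}, \cite{BS2}). In \cite{BS4} they solved it when all small enough such neighbourhoods are knotted. A knotted toroidal set that is an attractor for a homeomorphism is also one for a flow, and whether this happens can be read off either from its cohomology and genus or from the fundamental group of its complement. These are Theorems \ref{thm:flow} and \ref{thm:charact} below.

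The proof in \cite{BS4} uses a different tool for each implication. The passage from homeomorphisms to flows rests on the Kneser--Haken finiteness theorem, applied after making the dynamics piecewise linear off the attractor. (Another proof of this step, which the same authors describe as more complicated, is in \cite{BS3}.) The sufficiency of the condition on cohomology and genus is imported from their work on the geometric index \cite{BS2}. The condition on the fundamental group is handled with a product theorem of Brown \cite{brown}. The converse implications draw on the cohomology of attractors and on the theory of homology manifolds.

We give a proof that needs none of these. The idea is to count on a surface instead of in a $3$--manifold. Take a long chain of nested solid torus neighbourhoods $T_0 \supseteq \dots \supseteq T_N$, and a surface that runs from $\partial T_0$ to the core of $T_N$. The tori $\partial T_n$ cut the surface into pieces, and knottedness lets us arrange that no piece is a disk. If the Euler characteristic of the surface is bounded independently of $N$, then almost all the pieces are annuli. For an attractor the $T_n$ can be taken to have the same knot type, so a \emph{plane}, punctured by the core, has such a bound. Its annuli join meridians and force the winding numbers to be $1$. A \emph{Seifert surface} of the core can then be used. Its annuli join longitudes and force consecutive tori to be concentric, which yields a flow.

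Both ways of cutting a companion torus go back to Schubert, who used Seifert surfaces in \cite{schubert1} and level planes in \cite{schubert2}. See also Schultens \cite{schultens}, and Ozawa \cite{ozawa}, whose bound for the waist of a knot in terms of its trunk is close in spirit to our use of planes. Our lemma is a crude substitute for Schubert's inequalities on the genus and bridge number of a satellite. What we add is that, by cutting the whole chain at once, this crude count suffices for the entire theorem. The construction of a flow from concentric tori is known (\cite{GS}, \cite{BS1}, \cite{BS3}), and the first paragraph of our proof of (4) $\Rightarrow$ (5) is an argument from \cite{BS4}. We include both for completeness.

Section \ref{sec:background} fixes notation and collects the standard facts that we use. Section \ref{sec:toroidal} contains the counting lemma and the proof of the theorems.

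\section{Background} \label{sec:background}

\subsection{Attractors and smoothness} \label{subsec:dynamics}

A compact invariant set $K$ is an attractor if it is Lyapunov stable and its basin, the set of points whose forward orbits converge to $K$, is a neighbourhood of $K$. Stability implies that the iterates of any compact subset of the basin eventually lie in any given neighbourhood of $K$. Homeomorphisms of $\R^3$ are extended to $\Sph^3 = \R^3 \cup \{\infty\}$ by fixing $\infty$.

No smoothness is assumed of the dynamics, but our curves, surfaces and solid tori will be smooth. As in all earlier work, this is justified by the classical approximation theorems in dimension three (\cite{moise}, \cite{munkres}), which we use in two forms. First, a solid torus neighbourhood of a compactum can be approximated by a polyhedral one, and one can pass between polyhedral and smooth solid tori by small changes that preserve the knot type. Second, every homeomorphism of $\Sph^3$ is a uniform limit of diffeomorphisms. If it fixes $\infty$, we can compose the latter with small rotations so that they do too.

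\subsection{Toroidal sets} \label{subsec:toroidal}

A compactum $K \subseteq \R^3$ is \emph{toroidal} if it has a neighbourhood basis of solid tori but none of $3$--balls. By a \emph{basis} we always mean a neighbourhood basis $\{T_n\}_{n \geq 0}$ of smooth solid tori with $T_{n+1} \subseteq \inte T_n$. We write
\[
S_n := \partial T_n, \qquad C_n := \Sph^3 \setminus \inte T_n, \qquad D_n := T_n \setminus \inte T_{n+1},
\]
so that $C_{n+1} = C_n \cup D_n$ and $C_n \cap D_n = S_n$. The tori $T_n$ and $T_{n+1}$ are \emph{concentric} if $D_n \cong \T^2 \times [0,1]$.

A simple closed curve in $S_n$ is \emph{essential} if it bounds no disk in $S_n$. Disjoint essential curves in $S_n$ are parallel. An essential curve is a \emph{meridian} if it is nullhomologous in $T_n$, and a \emph{longitude} if it is nullhomologous in $C_n$. A meridian generates $H_1(C_n) \cong \Z$, and a longitude is isotopic in $T_n$ to the core (see \cite[Chapter 2]{rolfsen}).

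The \emph{winding number} $w_n \geq 0$ is defined by the condition that $H_1(T_{n+1}) \to H_1(T_n)$ is multiplication by $\pm w_n$. By duality the same holds for $H^1(T_n) \to H^1(T_{n+1})$ and for $H_1(C_n) \to H_1(C_{n+1})$. Since $\check{H}^1(K;\Z)$ is the direct limit of the $H^1(T_n)$, it is nonzero if and only if $w_n \neq 0$ for all large $n$.

The \emph{genus} $g(K)$ is the least $g \in \{0,1,\ldots,\infty\}$ such that $K$ has a basis whose cores have genus at most $g$, and $K$ is \emph{knotted} if $g(K) > 0$. Suppose that $K$ is knotted. After discarding finitely many terms of a basis, every $T_n$ is knotted and no ball in $T_0$ is a neighbourhood of $K$. \emph{We always assume that this has been done.} Then:
\begin{equation} \label{eq:inc}
\text{No essential curve of $S_n$ bounds a properly embedded disk in $C_n$ or in $D_n$.}
\end{equation}
Indeed, a disk in $C_n$ would be bounded by a longitude, and so $T_n$ would be unknotted. Cutting $T_n$ along a disk in $D_n$ would give a ball containing $T_{n+1}$.

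\subsection{Concentric tori} \label{subsec:concentric}

Suppose that $D_n$ contains a properly embedded annulus bounded by a longitude of $T_n$ and a longitude of $T_{n+1}$. Then \emph{$T_n$ and $T_{n+1}$ are concentric}. To see this, move the core of $T_{n+1}$ onto the inner longitude, slide it along the annulus until it is close to the outer longitude, and move it from there onto the core of $T_n$. This is an isotopy in $\inte T_n$. By isotopy extension and the uniqueness of tubular neighbourhoods \cite[Chapters 4 and 8]{hirsch}, the pair $(T_n,T_{n+1})$ is diffeomorphic to $(\Sph^1 \times \mathbb{D}^2, \Sph^1 \times \frac12 \mathbb{D}^2)$.

\begin{lemma} \label{lem:flow}
If $T_n$ and $T_{n+1}$ are concentric for every $n$, then $K$ is an attractor for a flow and $\pi_1(\Sph^3 \setminus K)$ is finitely generated.
\end{lemma}

\begin{proof}
Stacking the products $D_n$ gives a homeomorphism $\theta : \T^2 \times [0,\infty) \to T_0 \setminus K$. Thus $\Sph^3 \setminus K$ deformation retracts onto the compact manifold $C_0$, which proves the second assertion.

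Using uniform continuity on each $D_n$, reparametrize $[0,\infty)$ so that the diameter of the arc $\theta(\{p\} \times [j,j+1])$ tends to $0$ as $j \to \infty$, uniformly in $p$. Let $\sigma_t$ be the flow of $\dot{s} = \min\{s,1\}$ on $[0,\infty)$. Define $\varphi_t(\theta(p,s)) := \theta(p,\sigma_t(s))$, and let $\varphi_t$ be the identity on $K$ and outside $T_0$. This flow is continuous at $S_0$ because $\sigma_t(0) = 0$. It is continuous at $K$ because $|\sigma_t(s) - s| \leq |t|$, so that $\|\varphi_t(y) - y\| \to 0$ as $y$ approaches $K$, uniformly for bounded $t$. Each $T_n$ is positively invariant and every orbit in $\inte T_0$ enters it. Hence $K$ is an attractor.
\end{proof}

\subsection{Some classical topology} \label{subsec:classical}

We need three more facts. The last two are used only for the condition on the fundamental group.

(A) \emph{Let $S \subseteq \R^3$ be a $2$--torus on which the height is a Morse function with distinct critical values. Then there is an open interval of heights at which the horizontal plane is transverse to $S$ and contains an essential curve of $S$.} Indeed, regular levels that separate the critical values cut $S$ into disks, annuli and pairs of pants. If every cutting curve separated $S$, these planar pieces would be glued in the pattern of a tree and $S$ would be a sphere. So one of the curves is essential, and it persists at nearby levels.

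(B) The loop theorem \cite[Chapters 4 and 6]{hempel}: if a connected surface is a boundary component of a $3$--manifold $M$, or is two-sided and properly embedded in $M$, and its fundamental group does not inject into $\pi_1(M)$, then it has a compressing disk. In particular, if $F$ is a Seifert surface of minimal genus for a knot $c$, then $\pi_1(F \setminus c) \to \pi_1(\Sph^3 \setminus c)$ is injective, since a compression would lower the genus.

(C) In an amalgamated product $G *_L H$, where $L$ injects into $G$ and $H$, both factors embed and their intersection is $L$ \cite[Section 4.2]{MKS}.

\section{Knotted toroidal sets} \label{sec:toroidal}

The following are \cite[Theorems 3.1 and 3.2]{BS4}. We have added condition (5), which serves as an intermediate step and whose equivalence with (1) appears in \cite[Theorem 3.11]{BS1}.

\begin{theorem} \label{thm:flow}
Every knotted toroidal attractor for a homeomorphism of $\R^3$ is an attractor for some flow on $\R^3$.
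\end{theorem}

\begin{theorem} \label{thm:charact}
For a knotted toroidal set $K \subseteq \R^3$ the following are equivalent:
\begin{enumerate}
\item[(1)] $K$ is an attractor for a flow.
\item[(2)] $K$ is an attractor for a homeomorphism.
\item[(3)] $\check{H}^1(K;\Z) \neq 0$ and $g(K) < \infty$.
\item[(4)] $\pi_1(\Sph^3 \setminus K)$ is finitely generated.
\item[(5)] $K$ has a basis in which any two consecutive tori are concentric.
\end{enumerate}
\end{theorem}

Everything follows from one lemma. Fix a basis of $K$, an integer $N \geq 1$ and a core $c$ of $T_N$. A \emph{test surface} is a surface $F \subseteq \Sph^3$, transverse to $S_0,\ldots,S_N$, of one of two kinds:
\begin{enumerate}
\item[(a)] a sphere that is transverse to $c$ and contains an essential curve of $S_0$;
\item[(b)] a (connected, oriented) Seifert surface for $c$. This kind is allowed only when $w_0,\ldots,w_{N-1}$ are all nonzero.
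\end{enumerate}
The \emph{complexity} of $F$ is $x(F) := -\chi(F \setminus c)$. It equals $|F \cap c| - 2$ in case (a) and $2\,{\rm genus}(F) - 1$ in case (b).

\begin{lemma} \label{lem:count}
Any test surface can be replaced by one of the same kind and no greater complexity, say $F$, with the following properties. For each $0 \leq n < N$ some component $F_n$ of $F \cap D_n$ meets both $S_n$ and $S_{n+1}$, and:
\begin{enumerate}
\item[(i)] the boundary curves of $F_n$ are meridians in case {\rm (a)} and longitudes in case {\rm (b)};
\item[(ii)] at most $x(F)$ of the $F_n$ are not annuli;
\item[(iii)] $\pi_1(F_n) \to \pi_1(F \setminus c)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the test surfaces of the given kind and no greater complexity, let $F$ meet $S_0 \cup \dots \cup S_N$ in the fewest curves.
\smallskip

{\it Claim 1.} Every curve of $F \cap S_n$ is essential in $S_n$.

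{\it Proof of claim.} Otherwise an innermost inessential curve bounds a disk $\Delta \subseteq S_n$ whose interior misses $F$. Remove from $F$ a thin annulus around $\partial \Delta$, and cap off with two parallel copies of $\Delta$, one on each side of $S_n$. Keep the component that contains a chosen essential curve of $S_0$ in case (a), or $c$ in case (b). It is a test surface of the same kind, with no more genus, no new points on $c$, and fewer intersection curves. This contradicts the choice of $F$. $_{\blacksquare}$
\smallskip

{\it Claim 2.} $F$ meets $S_0$, and the curves of $F \cap S_n$ are meridians in case (a) and longitudes in case (b).

{\it Proof of claim.} The curves of $F \cap S_n$ are all parallel in $S_n$ by Claim 1. In case (a), $F$ meets $S_0$ by definition. A curve of $F \cap S_n$ that is innermost in the sphere $F$ bounds a disk in $T_n$ or in $C_n$. By \eqref{eq:inc} the disk lies in $T_n$, so the curves are meridians.

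In case (b), the surface $F \cap T_n$ shows that the oriented cycle $F \cap S_n$ is homologous in $T_n$ to $\pm c$, which is $\pm w_n \cdots w_{N-1} \neq 0$ times a generator. So this cycle is nonempty, and in $H_1(S_n)$ it is a nonzero multiple of any one of its components. It bounds $F \cap C_n$ and $H_1(C_n)$ is torsion free, so the components are longitudes. $_{\blacksquare}$
\smallskip

Now cut $F \setminus c$ along all the intersection curves. Each piece has nonempty boundary, since $F \setminus c$ is connected and meets $S_0$. No piece is a disk. For pieces in $C_0$ or in some $D_n \subseteq C_{n+1}$ this follows from Claim 1 and \eqref{eq:inc}, and a disk piece in $T_N$ would be a meridional disk missing the core $c$. Hence every piece has $\chi \leq 0$, and these numbers add up to $-x(F)$.

In particular $F \setminus c$ is not a sphere, so $F$ meets $c$ in both cases. A path in $F$ from $S_0$ to $c$ crosses each $D_n$, and this provides the pieces $F_n$. Property (i) is Claim 2. Each $F_n$ is orientable with at least two boundary curves, so it is an annulus unless $\chi(F_n) \leq -1$. This gives (ii). Finally, since no piece is a disk, each cutting curve is $\pi_1$--injective in the pieces on both of its sides, and (iii) follows from the Seifert--van Kampen theorem and (C).
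\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:flow} and \ref{thm:charact}]
The time-one map gives (1) $\Rightarrow$ (2), and Lemma \ref{lem:flow} gives (5) $\Rightarrow$ (1) and (5) $\Rightarrow$ (4). We prove (2) $\Rightarrow$ (3) $\Rightarrow$ (5) and (4) $\Rightarrow$ (5). Theorem \ref{thm:flow} is then the implication (2) $\Rightarrow$ (1).
\smallskip

(2) $\Rightarrow$ (3). Let $K$ be an attractor for $f$, and let $T$ be a smooth solid torus neighbourhood of $K$ in its basin. The sets $f^k(T)$ are arbitrarily small neighbourhoods of $K = f^k(K)$. Approximating suitable powers of $f$, we obtain diffeomorphisms $h_n$ of $\Sph^3$ that fix $\infty$ and are such that $T_n := h_n(T)$ is a basis of $K$. All the $T_n$ have the same genus, so $g(K) < \infty$.

Choose a core $\gamma$ of $T$ on which the height has finitely many critical points, say $m$. Then $\gamma$ meets every horizontal plane in at most $m$ points. Fix $N \geq 1$ and put $c := h_N(\gamma)$. After perturbing $h_N$ slightly away from $T$, the height is a Morse function with distinct critical values on the torus $h_N^{-1}(S_0)$. By (A) and Sard's theorem, some horizontal plane $P$ is transverse to $\gamma$ and to $h_N^{-1}(S_0), \ldots, h_N^{-1}(S_N)$, and contains an essential curve of $h_N^{-1}(S_0)$. Thus $h_N(P \cup \{\infty\})$ is a test surface of kind (a) with complexity at most $m-2$.

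By Lemma \ref{lem:count}, for all but at most $m-2$ indices $n < N$ an annulus in $D_n$ joins a meridian of $T_n$ to a meridian of $T_{n+1}$. For these indices $H_1(C_n) \to H_1(C_{n+1})$ sends a generator to a generator, so $w_n = 1$. Since $m$ does not depend on $N$, we have $w_n = 1$ for all large $n$, and $\check{H}^1(K;\Z) \neq 0$.
\smallskip

(3) $\Rightarrow$ (5). Take a basis whose cores have genus at most $g := g(K)$, and discard finitely many terms so that every $w_n$ is nonzero. For each $N$, a Seifert surface of minimal genus for the core of $T_N$, placed in general position, is a test surface of kind (b) with complexity at most $2g-1$. By Lemma \ref{lem:count}, for all but at most $2g-1$ indices $n < N$ an annulus in $D_n$ joins a longitude of $T_n$ to a longitude of $T_{n+1}$. These tori are then concentric by Subsection \ref{subsec:concentric}. Since $g$ does not depend on $N$, this holds for all large $n$, and a tail of the basis satisfies (5).
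\smallskip

(4) $\Rightarrow$ (5). Take any basis. By \eqref{eq:inc} and (B), $\pi_1(S_n)$ injects into $\pi_1(C_n)$ and into $\pi_1(D_n)$, so
\[
\pi_1(C_{n+1}) = \pi_1(C_n) *_{\pi_1(S_n)} \pi_1(D_n).
\]
By (C) the groups $\pi_1(C_n)$ form an increasing sequence, whose union is $\pi_1(\Sph^3 \setminus K)$. As this group is finitely generated, after discarding finitely many terms we have $\pi_1(C_n) = \pi_1(C_{n+1})$ for all $n$. Hence $w_n = 1$ and, by (C) again, $\pi_1(D_n) = \pi_1(D_n) \cap \pi_1(C_n) = \pi_1(S_n)$ is abelian.

Given $n$, take $N > n$ and apply Lemma \ref{lem:count} to a Seifert surface of minimal genus for the core $c$ of $T_N$. The resulting $F$ still has minimal genus. By (iii) and (B) the map $\pi_1(F_n) \to \pi_1(\Sph^3 \setminus c)$ is injective. It factors through $\pi_1(D_n)$, so $\pi_1(F_n)$ is abelian. An orientable surface with at least two boundary curves and abelian fundamental group is an annulus. By (i) and Subsection \ref{subsec:concentric}, $T_n$ and $T_{n+1}$ are concentric.
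\end{proof}

\begin{remark}
Knottedness enters only through the part of \eqref{eq:inc} that concerns $C_n$. The loop theorem enters only in (4) $\Rightarrow$ (5), so Theorem \ref{thm:flow} and the equivalence of (1), (2) and (3) do not depend on it. On the other hand, our argument is specific to tori. It does not reprove the results on nontoroidal attractors that are derived from the Kneser--Haken theorem in \cite[Section 5]{BS4}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BS1}
H.~Barge and J.~J. S\'anchez-Gabites.
\newblock Knots and solenoids that cannot be attractors of self-homeomorphisms of $\mathbb{R}^3$.
\newblock {\em Int. Math. Res. Not.}, 2021(13):10373--10407, 2021.

\bibitem{BS2}
H.~Barge and J.~J. S\'anchez-Gabites.
\newblock The geometric index and attractors of homeomorphisms of $\mathbb{R}^3$.
\newblock {\em Ergodic Theory Dynam. Systems}, 43:50--77, 2023.

\bibitem{BS3}
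H.~Barge and J.~J. S\'anchez-Gabites.
\newblock The realization problem of non-connected compacta as attractors.
\newblock {\em Topology Appl.} Cited after \cite{BS4}.

\bibitem{BS4}
H.~Barge and J.~J. S\'anchez-Gabites.
\newblock Knotted toroidal sets, attractors and incompressible surfaces.
\newblock {\em Selecta Math. (N.S.)}, 30, Paper No. 32, 2024.
\newblock Numbering as in arXiv:2212.14642.

\bibitem{brown}
E.~M. Brown.
\newblock Unknotting in $M^2 \times I$.
\newblock {\em Trans. Amer. Math. Soc.}, 123:480--505, 1966.

\bibitem{GS}
B.~G\"unther and J.~Segal.
\newblock Every attractor of a flow on a manifold has the shape of a finite polyhedron.
\newblock {\em Proc. Amer. Math. Soc.}, 119:321--329, 1993.

\bibitem{hempel}
J.~Hempel.
\newblock {\em 3-manifolds}.
\newblock Princeton University Press, 1976.

\bibitem{hirsch}
M.~W. Hirsch.
\newblock {\em Differential topology}.
\newblock Springer-Verlag, 1976.

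\bibitem{MKS}
W.~Magnus, A.~Karrass, and D.~Solitar.
\newblock {\em Combinatorial group theory}.
\newblock Interscience Publishers, 1966.

\bibitem{moise}
E.~E. Moise.
\newblock {\em Geometric topology in dimensions 2 and 3}.
\newblock Springer-Verlag, 1977.

\bibitem{munkres}
J.~Munkres.
\newblock Obstructions to the smoothing of piecewise-differentiable homeomorphisms.
\newblock {\em Ann. of Math. (2)}, 72:521--554, 1960.

\bibitem{ozawa}
M.~Ozawa.
\newblock Waist and trunk of knots.
\newblock {\em Geom. Dedicata}, 149:85--94, 2010.

\bibitem{rolfsen}
D.~Rolfsen.
\newblock {\em Knots and links}.
\newblock AMS Chelsea Publishing, 2003.

\bibitem{schubert1}
H.~Schubert.
\newblock Knoten und Vollringe.
\newblock {\em Acta Math.}, 90:131--286, 1953.

\bibitem{schubert2}
H.~Schubert.
\newblock \"Uber eine numerische Knoteninvariante.
\newblock {\em Math. Z.}, 61:245--288, 1954.

\bibitem{schultens}
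J.~Schultens.
\newblock Additivity of bridge numbers of knots.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 135:539--544, 2003.

\end{thebibliography}

\end{document}
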